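\documentclass[twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{exam}[theo]{\bf Example}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\pr}{pr}

\title{The colouring invariants of dessins d'enfants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H57, 11G32, 05C10, 05C15}

\begin{document}

\begin{abstract}
Zapponi-orientability, the existence of a $2$-colouring of the faces, is a Galois invariant which can be seen in a drawing of a dessin d'enfant. We show in two ways that it is essentially the only invariant of its kind. First, we classify the Galois invariants which are weighted counts of colourings under a non-degenerate local rule. This class contains all real weightings of colourings of vertices and faces which treat the two sides of an edge alike. The invariants turn out to be weighted counts of coverings of paths and circuits, so on dessins with coprime face degrees they see only the passport and the Zapponi-orientation. For an arbitrary local rule the same conclusion holds after subdividing the edges. Second, we prove that any finite family of connected non-bipartite graphs occurs, up to homomorphic equivalence, among the dual graphs of a single Galois orbit.
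\end{abstract}

\maketitle

\section{Introduction}

By Belyi's theorem \cite{Belyi}, the algebraic curves defined over $\Qb$ are those which carry a non-constant rational function $\beta$ unbranched outside $0$, $1$ and $\infty$. The graph $\beta^{-1}[0,1]$, with white vertices over $0$ and black vertices over $1$, is a {\em dessin d'enfant}. It determines both the curve and the function, so $\Gal(\Qb/\Q)$ acts on these embedded graphs.

Ever since Grothendieck \cite{Gro} drew attention to this action, a central question has been which combinatorial features of a dessin it preserves. Besides the passport and the monodromy and automorphism groups, there are lifting invariants, braid invariants and invariants obtained by composing Belyi functions \cite{Ell, Wood}. These are extracted from the monodromy by group-theoretic computations. Zapponi \cite{Zap0, Zap} found one of a much simpler nature, which Girondo, Gonz\'alez-Diez, Hidalgo and Jones \cite{GGHJ} extended to all dessins. A dessin is {\em Z-orientable} if its faces can be given two colours so that the two sides of every edge are coloured differently. It is shown in \cite{GGHJ} that this property is Galois invariant, and that it separates dessins which the passport and the two groups do not.

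Combinatorics and statistical mechanics offer an unlimited supply of other ways of colouring a map and of counting its colourings. Which of them give Galois invariants? Our answer is that almost none do, and that the exceptions are close relatives of Z-orientability.

We use the following version, for embedded graphs, of the models in \cite{HJ}. A {\em rule} $A$ consists of a finite set $C$ of colours and, for each $c\in C$, endomorphisms $a_c$ and $b_c$ of two finite-dimensional complex vector spaces $V$ and $W$. Its {\em partition function} is
\begin{equation}\label{Z}
Z_A(\D)=\sum_{c}\ \prod_{\text{white}}\Tr\bigl(a_{c(t_1)}\cdots a_{c(t_k)}\bigr)\prod_{\text{black}}\Tr\bigl(b_{c(t_1)}\cdots b_{c(t_k)}\bigr).
\end{equation}
Here $c$ runs over all colourings of the edges of the dessin $\D$, the products are over its vertices, and $t_1,\ldots,t_k$ are the edges at a vertex in anticlockwise order. The rule is {\em non-degenerate} if it can be presented so that the two matrices $(\Tr a_ca_{c'})$ and $(\Tr b_cb_{c'})$, which give the weights of vertices of degree $2$, are invertible. Every rule given by Hermitian matrices is non-degenerate. So is every real weighting of the colourings of vertices and faces which is a product over the edges and treats the two sides of an edge alike (Example~\ref{rules}).

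By a {\em path} or a {\em circuit} we mean a dessin on the sphere with that underlying graph. Our main result is the following.

\begin{theo}\label{main}
For a non-degenerate rule $A$ the following are equivalent:
\begin{enumerate}
\item $Z_A$ is invariant under $\Gal(\Qb/K)$ for some number field $K$.
\item There are a finite disjoint union $\E$ of paths and circuits, and a square matrix $M_z$ for each vertex and each face $z$ of $\E$, such that every dessin $\D$ satisfies
\begin{equation}\label{standard}
Z_A(\D)=\sum_{\varphi:\D\to\E}\ \prod_{v}\Tr\Bigl(M_{\varphi(v)}^{\,\deg v/\deg\varphi(v)}\Bigr),
\end{equation}
where $\varphi$ runs over the coverings of components of $\E$ by $\D$, and $v$ runs over the vertices and faces of $\D$.
\end{enumerate}
\end{theo}

The path with one edge contributes a function of the passport to \eqref{standard}, and the coverings of the circuit with two edges are the Z-orientations. Very often no other terms can occur.

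\begin{coro}\label{coprime}
Let $A$ be a non-degenerate rule such that $Z_A$ is Galois invariant.
\begin{enumerate}
\item On dessins whose face degrees have greatest common divisor $1$, the value of $Z_A$ is determined by the passport, by Z-orientability and, in the Z-orientable case, by the division of the face degrees between the two colour classes.
\item On dessins with primitive monodromy group and a vertex of degree at least $3$, it is determined by the passport.
\end{enumerate}
\end{coro}

Non-degeneracy cannot be omitted from Theorem~\ref{main} (see Remark~\ref{sharp}). However, it becomes automatic if we pass to the dessin $\D^{(n)}$ obtained by subdividing each edge of $\D$ into $n$ edges.

\begin{coro}\label{subdivide}
Let $A$ be any rule with $r$ colours such that $Z_A$ is Galois invariant. Then for each odd $n>2r$ the function $\D\mapsto Z_A(\D^{(n)})$ has the form \eqref{standard}.
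\end{coro}

These results will be proved in Section~\ref{proofmain}. One can also ask whether a colouring exists, rather than how many there are. The {\em dual graph} $\D^*$ has the faces of $\D$ as its vertices, with the faces on the two sides of each edge joined. Two graphs are {\em homomorphically equivalent} if each has a homomorphism to the other, that is, if they are $H$-colourable for the same graphs $H$. In our final section we will prove the following.

\begin{theo}\label{universal}
For any finite connected non-bipartite graphs $G_1,\ldots,G_p$ there are Galois conjugate dessins $\D_1,\ldots,\D_p$ such that $\D_i^*$ is homomorphically equivalent to $G_i$ for each $i$. Hence every Galois invariant which depends only on the homomorphic equivalence class of the dual graph is a function of Z-orientability.
\end{theo}

For instance, the chromatic numbers of the dual graphs in one Galois orbit can include any finite set of integers greater than $2$.

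The closest earlier work, apart from \cite{GGHJ}, is that of Singh \cite{Singh}, who bounds what two other families of invariants can detect, namely monodromy groups of compositions and numbers of lifts. He is left with seven passports, with monodromy group $A_9$ or $S_9$, whose splitting into Galois orbits has no known combinatorial explanation. By Corollary~\ref{coprime}, no invariant given by a non-degenerate rule can supply one. The Galois action on Feynman graphs of matrix models was studied by de Mello Koch and Ramgoolam \cite{KR}. The role of bipartite graphs in Theorem~\ref{universal} parallels their role in the complexity dichotomy of Hell and Ne\v set\v ril \cite{HN}; see also Corollary~\ref{DGcor}.

Our arithmetic input is the cyclotomic irreducibility theorem of Dvornicich and Zannier \cite{DZ, Zan}, which provides many conjugate coverings of a long path. We then let the length of the path tend formally to $1$. The idea of stretching edges and interpolating is borrowed from the study of counting complexity \cite{JVW, DG}. It converts Galois invariance into an identity between operators, which we solve by means of Morita theory.

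\section{Preliminaries and notations}\label{prelim}

A dessin $\D$ is given by two permutations $\sigma_0,\sigma_1$ of its set of edges, the anticlockwise rotations about the white and black vertices (see \cite{GiGo, JW}). Permutations act on the right. The faces correspond to the cycles of $\sigma_1\sigma_0$, and the degree of a vertex or face is the length of the corresponding cycle. The passport lists these degrees. A covering is a map between the sets of edges which commutes with $\sigma_0$ and $\sigma_1$.

The dessins with $\sigma_0^2=\sigma_1^2=1$ are the paths and circuits. The path with $m$ edges has one face, of degree $m$, and the circuit with $2m$ edges has two faces of degree $m$. In the proofs we also allow disconnected dessins. Since $Z_A$ is multiplicative on disjoint unions, this does not affect its Galois invariance.

The function $Z_A$ depends only on the tensor
\[A=\sum_{c\in C}a_c\otimes b_c\in\End V\otimes\End W,\]
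with which we identify the rule. Indeed, if $\D$ has $n$ edges then $Z_A(\D)$ is the complete contraction of $A^{\otimes n}$, along $\sigma_0$ in the factors $\End V$ and along $\sigma_1$ in the factors $\End W$. The {\em rank} of $A$ is the least number of terms in such a sum. Non-degeneracy means that for some such sum the Gram matrices $G_0=(\Tr a_ca_{c'})$ and $G_1=(\Tr b_cb_{c'})$ are invertible. Matrix units are denoted by $E_{ij}$.

\begin{exam}\label{rules}
(a) A Hermitian tensor $A$ can be written using linearly independent Hermitian $a_c$ and linearly independent Hermitian $b_c$. Then $G_0$ and $G_1$ are positive definite, so $A$ is non-degenerate.

(b) Colour the white vertices, black vertices and faces from three finite sets. Give an edge the weight $\omega(w,b,i,j)$ if its ends have colours $w,b$ and its two sides have colours $i,j$. The sum over all colourings of the product of these weights is $Z_A$, where
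\[A=\sum\omega(w,b,i,j)\,(E_{ww}\otimes E_{ij})\otimes(E_{bb}\otimes E_{ji}).\]
This is Hermitian if $\omega$ is real and symmetric in $i$ and $j$. Examples are the numbers of Z-orientations and of proper $q$-colourings of the faces, and the Ising and Potts partition functions of the embedded graph and of its dual.

(c) Colour the edges, and give a weight $W_0(c,c')$ or $W_1(c,c')$ to each pair of successive edges with colours $c,c'$ at a white or black vertex. This is the rule $a_c=E_{cc}W_0$, $b_c=E_{cc}W_1$. It is non-degenerate if the two matrices $(W_i(c,c')W_i(c',c))$ are invertible. This holds for generic complex weights, and for the requirement that successive edges should have different colours, when there are at least two colours.
\end{exam}

The value of $Z_A$ on the circuit with $2m$ edges is $\Tr(G_0G_1)^m$. Hence the number $\nu(A)$ of non-zero eigenvalues of $G_0G_1$, counted with multiplicity, depends only on $Z_A$. We have $\nu(A)\le|C|$, with equality if and only if $G_0$ and $G_1$ are invertible. Therefore
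\begin{equation}\label{nu}
\nu(A)\le\operatorname{rank}A,\ \text{with equality if and only if $A$ is non-degenerate.}
\end{equation}

If $A$ is non-degenerate then the $a_c$ form a basis of a subspace $U\subseteq\End V$, and the $b_c$ form a basis of a subspace $U'\subseteq\End W$. These subspaces depend only on $A$. After a change of basis we may assume that the $a_c$ are orthonormal for the bilinear form $(u,v)=\Tr uv$. The isomorphism $\lambda:U\to U'$, $a_c\mapsto b_c$, also depends only on $A$. It gives a second non-degenerate symmetric form on $U$,
\[\langle u,v\rangle=\Tr\bigl(\lambda(u)\lambda(v)\bigr)=(Tu,v),\qquad T\in GL(U).\]
We extend both forms, and also $T$ and $\lambda$, factor by factor to $U^{\otimes d}$.

The group $\Gamma=GL(V)\times GL(W)$ acts on rules by conjugation, without changing $Z_A$. The closure of the orbit of $A$ contains a closed orbit. Its members have the same partition function as $A$ and no greater rank, so by \eqref{nu} they are non-degenerate if $A$ is. Thus it is enough to consider rules with closed orbits.

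We use standard facts of invariant theory, for which see \cite{PV}. The argument for part (2) of the next lemma is of the kind used for the orthogonal group by Draisma and Regts \cite{DR}. For $\pi\in S_d$ define $\xi(\pi),\eta(\pi)\in U^{\otimes d}$ by
\[(\xi(\pi),\otimes u_i)=\prod\Tr(u_iu_{i\pi}\cdots),\qquad
(\eta(\pi),\otimes u_i)=\prod\Tr\bigl(\lambda(u_i)\lambda(u_{i\pi})\cdots\bigr),\]
with one factor for each cycle of $\pi$.

\begin{lemm}\label{closed}
Let $A$ be a non-degenerate rule with closed orbit.
\begin{enumerate}
\item $U$ acts completely reducibly on $V$, and $U'$ acts completely reducibly on $W$.
\item Let $X\in\End(U^{\otimes d})$ commute with the stabiliser of $A$ in $\Gamma$. Suppose that $(\eta(\pi_1),(X\otimes1)\xi(\pi_0))=0$ for all $n\ge0$ and all $\pi_0,\pi_1\in S_{d+n}$. Then $X=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Choose a composition series of $V$ under $U$. A one-parameter subgroup of $GL(V)$ degenerates each $a_c$ to its block diagonal part $\bar a_c$. The limit $\sum\bar a_c\otimes b_c$ lies in the orbit of $A$. Since the $b_c$ are linearly independent, $U$ is conjugate to the span of the $\bar a_c$, which acts completely reducibly. The same argument applies to $U'$.

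(2) Let $L=(\End V\otimes\End W)^{\otimes d}$, and put $\widetilde X=\sum a\otimes\lambda(Xa)\in L$, where $a$ runs over an orthonormal basis of $U^{\otimes d}$. This tensor is fixed by the stabiliser $H$ of $A$. The hypothesis says that every complete contraction of every $\widetilde X\otimes A^{\otimes n}$ vanishes.

Suppose that $\widetilde X\ne0$. The orbit is closed, so $H$ is reductive by Matsushima's theorem, and there is an $H$-invariant linear form $\ell$ on $L$ with $\ell(\widetilde X)=1$. Then $(\gamma A,Y)\mapsto\ell(\gamma^{-1}Y)$ is a $\Gamma$-invariant regular function on the closed subvariety $\Gamma A\times L$. As $\Gamma$ is reductive, this function extends to an invariant polynomial on $(\End V\otimes\End W)\times L$, which we may take to be linear in $Y$. By the first fundamental theorem for $GL(V)\times GL(W)$, its value at $(A,Y)$ is a linear combination of complete contractions of the tensors $Y\otimes A^{\otimes n}$. It therefore vanishes at $(A,\widetilde X)$, a contradiction.
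\end{proof}

\section{Conjugate coverings of a path}\label{arith}

Let $\beta_N\in\Q[x]$ be the polynomial with $\beta_N(-\cos\theta)=(1-\cos N\theta)/2$. It is a Belyi function. Its dessin is the path $[-1,1]$ with vertices $-\cos(j\pi/N)$, $0\le j\le N$, which are white for even $j$ and black for odd $j$.

A {\em marked covering} is a possibly disconnected branched covering $f$ of the sphere, of degree $d$, together with distinct labelled points $x_1,\ldots,x_m\in\C\smallsetminus\{\pm1\}$, such that $f$ is unbranched outside these points, $\pm1$ and $\infty$. Two marked coverings are {\em braid equivalent} if one can be deformed into the other by moving the $x_i$, without collisions, in the plane slit along $(-\infty,-1]$ and $[1,\infty)$. We say that $f$ is {\em at position} $(k,N)$ if $k=(k_1,\ldots,k_m)$ has distinct integer entries with $0<k_i<N$, and $x_i=-\cos(k_i\pi/N)$. In this case $\beta_N\circ f$ is a Belyi function, and we denote its dessin by $\D(f)$.

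When the $x_i$ lie in $(-1,1)$, we number the $d$ sheets over the upper half-plane. Anticlockwise loops from this half-plane around the finite branch points, taken from left to right, give a {\em monodromy sequence} $(\pi_0,g_1,\ldots,g_m,\pi_1)$ in $S_d$. Every sequence occurs, and its product is the inverse of the monodromy at $\infty$. Exchanging two neighbouring points $x_i$ by a half turn replaces their monodromies $(g,g')$ with
\begin{equation}\label{half}
(gg'g^{-1},\,g)\quad\text{or}\quad(g',\,g'^{-1}gg'),
\end{equation}
according to the direction of the turn, and leaves the other terms unchanged.

We need the following theorem of Zannier \cite[Theorem 2.1]{Zan}, which rests on \cite{DZ}. Let $K^c$ denote the extension of a number field $K$ generated by all roots of unity.

\smallskip
{\em Let $Y\to\mathbb G_{\rm m}^m$ be a dominant map of finite degree $\delta$, defined over $K^c$, whose pull-back by $w\mapsto w^n$ is geometrically irreducible for every $n\ge1$. Then for all torsion points $w$ outside a finite union of proper torsion cosets, each point of $Y$ above $w$ has degree $\delta$ over $K^c$.}
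\smallskip

\begin{lemm}\label{conj}
Given $d$, $m$ and a number field $K$, there are positive integers $q,M$ and a finite set $\Sigma\subset\Z^m\smallsetminus\{0\}$ with the following property. Let $f$ and $f'$ be braid equivalent marked coverings at positions $(k,N)$ and $(k',N)$. Suppose that
\begin{enumerate}
\item $\mu\cdot k\not\equiv0\pmod{2qN}$ for all $\mu\in\Sigma$, and
\item $k'\equiv ak\pmod{2qN}$ for some integer $a\equiv1\pmod{2qM}$ coprime to $N$.
\end{enumerate}
Then $\D(f)$ and $\D(f')$ are conjugate under $\Gal(\Qb/K)$.
\end{lemm}

\begin{proof}
Let $B$ be the variety of all possible $(x_1,\ldots,x_m)$. The isomorphism classes of marked coverings are the points of a Hurwitz space $\mathcal H$. This is a finite \'etale covering of $B$, defined over $\Q$ in such a way that the Galois action on its points is the Galois action on marked coverings \cite{FV}.

Let $\Theta\subset\C^m$ be the inverse image of $B$ under $x_i=-\cos\theta_i$. It is the complement of a locally finite union of complex hyperplanes, so it is connected. The pull-back of $\mathcal H$ to $\Theta$ therefore has finitely many components, and these are permuted by the translation group $2\pi\Z^m$. Choose $q$ so that $2\pi q\Z^m$ preserves each of them.

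The coordinates $w_j=\exp(i\theta_j/q)$ identify $\Theta/2\pi q\Z^m$ with a Zariski open subset of $\mathbb G_{\rm m}^m$, which maps to $B$ over $\Q$. Let $Y$ run over the components of the pull-back of $\mathcal H$ to this subset. By the choice of $q$, each $Y$ remains connected after pull-back by $w\mapsto w^n$, and hence irreducible, since it is smooth. Enlarge $K$ so that all the $Y$ are defined over $K$. Every proper torsion coset lies in a subgroup $w^\mu=1$ with $\mu\ne0$. So Zannier's theorem gives a finite set $\Sigma$ such that, if $w$ is a torsion point with $w^\mu\ne1$ for all $\mu\in\Sigma$, then the points of each $Y$ above $w$ are conjugate over $K$. Choose $M$ so that the $M$th cyclotomic field contains $K\cap\Q^c$.

Now put $\theta=\pi k/N$ and $\theta'=\pi k'/N$, and let $w,w'$ be the corresponding torsion points. The map $-\cos$ sends the strip $0<\operatorname{Re}\theta<\pi$ isomorphically onto the slit plane, so the deformation of $f$ into $f'$ lifts to a path from $\theta$ to $\theta'$. Hence $f$ and $f'$ give points $P$ and $P'$ of the same component $Y$, lying above $w$ and $w'$. By (2) we have $w'=w^a$, and there is $\gamma\in\Gal(\Qb/K)$ raising all $2qN$th roots of unity to the power $a$. Then $P$ and $\gamma^{-1}(P')$ both lie in $Y$ above $w$, so they are conjugate over $K$ by (1). Thus $f$ and $f'$ are conjugate over $K$, and so are their compositions with $\beta_N$.
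\end{proof}

Let $A$ be a non-degenerate rule. For $g\in S_d$ we define operators $R(g)$ and $S(g)$ on $U^{\otimes d}$ by
\begin{align*}
(R(g)(\otimes u_i),\otimes v_i)&=\prod\Tr(v_iu_i\,v_{ig}u_{ig}\cdots),\\
\langle S(g)(\otimes u_i),\otimes v_i\rangle&=\prod\Tr\bigl(\lambda(v_i)\lambda(u_i)\,\lambda(v_{ig})\lambda(u_{ig})\cdots\bigr),
\end{align*}
with one factor for each cycle of $g$. Both act as the identity on the tensor factors fixed by $g$, and both commute with the stabiliser of $A$.

These operators compute $Z_A(\D(f))$. Number the $d$ edges above each edge of the path by the sheets which they border. Above an interior vertex with monodromy $g$, the anticlockwise order of the edges is: edge $i$ on the right, edge $i$ on the left, edge $ig$ on the right, and so on. So as we sum over the colours from left to right, a white interior vertex of the path acts as $R(g)$ and a black one acts as $TS(g)$. At unbranched vertices these operators are $1$ and $T$. If $N$ is odd, the two ends contribute $\xi(\pi_0)$ and $\eta(\pi_1)$.

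\begin{prop}\label{exchange}
Let $A$ be a non-degenerate rule with closed orbit, such that $Z_A$ is invariant under $\Gal(\Qb/K)$. Then for all $d$ and all $g,g'\in S_d$,
\[S(g')R(g)=R(g)S(gg'g^{-1})=R(g'^{-1}gg')S(g').\]
\end{prop}

\begin{proof}
Let $(h',h)$ be either of the pairs \eqref{half}. Fix $\pi_0,\pi_1\in S_d$ and write $\xi=\xi(\pi_0)$, $\eta=\eta(\pi_1)$. For $k=(2s,2t+1)$ and $N=2n+1$, where $s,t,n$ are arbitrary integers, put
\begin{align*}
\Phi(k,N)&=\bigl(\eta,\ T^{n-t}S(g')\,T^{t-s}R(g)\,T^{s}\xi\bigr),\\
\Psi(k,N)&=\bigl(\eta,\ T^{n-s}R(h)\,T^{s-t}S(h')\,T^{t}\xi\bigr).
\end{align*}
If $0<k_1<k_2<N$ then $\Phi(k,N)=Z_A(\D(f))$, where $f$ is at position $(k,N)$ with monodromy sequence $(\pi_0,g,g',\pi_1)$. If $0<k_2<k_1<N$ then $\Psi(k,N)$ has the same meaning for the sequence $(\pi_0,h',h,\pi_1)$. All these marked coverings are braid equivalent.

Since $T$ is invertible, $\Phi$ and $\Psi$ are exponential polynomials in $s,t,n$, that is, linear combinations of products of polynomials and characters of $\Z^3$. This property is preserved by integral affine substitutions. An exponential polynomial satisfies, in each variable, a linear recurrence which can be run in both directions. It is therefore zero if it vanishes on arbitrarily large boxes.

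Take $q,M,\Sigma$ from Lemma~\ref{conj} with $m=2$. Put $J=(\dim U)^{2d}+1$, and fix $a\equiv1\pmod{2qM}$ with $a>4qJ$. Let $l=(l_1,l_2)$ be a pair of distinct integers with $0\le l_i<2J$, and set
\[k'=ak-2qNl.\]
The entries of $k'$ have the same parities as those of $k$. Consider the non-empty open cone of points $(k,N)$ defined by $0<k'_2<k'_1<N$. On this cone $2ql_iN<ak_i<(2ql_i+1)N$. Hence $0<k_i<N$, and $k_1,k_2$ are in the same order as $l_1,l_2$. Within the cone, condition (1) of Lemma~\ref{conj} excludes only finitely many planes. At its remaining lattice points with $N\equiv1\pmod{2a}$, the lemma gives
\begin{equation}\label{scale}
\Psi(ak-2qNl,\,N)=\begin{cases}\Phi(k,N)&\text{if }l_1<l_2,\\ \Psi(k,N)&\text{if }l_1>l_2.\end{cases}
\end{equation}
These points contain arbitrarily large boxes in the variables $s,t,n/a$. So \eqref{scale} holds for all integer values of those variables, and in particular for $k=(0,1)$ and $N=1$.

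For this $k$, consider the function $\Delta(l)=\Psi(ak-2ql,1)-\Psi(k,1)$ on $\Z^2$. We have
\[\Psi\bigl((2s,2t+1),1\bigr)=\bigl(\eta,\ (T^{-s}R(h)T^{s})(T^{-t}S(h')T^{t})\,\xi\bigr).\]
The Cayley--Hamilton theorem, applied to conjugation by $T^q$ on $\End(U^{\otimes d})$, shows that $\Delta$ satisfies a two-sided recurrence of order $J$ in each of $l_1$ and $l_2$; the extra $1$ in $J$ accounts for the constant term. By \eqref{scale}, $\Delta$ vanishes on the box $J\le l_1<2J$, $0\le l_2<J$. Hence $\Delta=0$. Taking $l=(0,1)$ in \eqref{scale} now gives $\Phi(k,1)=\Psi(k,1)$, that is,
\[(\eta(\pi_1),X\xi(\pi_0))=0,\qquad\text{where }X=S(g')R(g)-R(h)S(h').\]

This holds for all $d$, $\pi_0$ and $\pi_1$. Regarding $g$ and $g'$ as elements of a larger symmetric group replaces $X$ with $X\otimes1$. So $X=0$ by Lemma~\ref{closed}(2).
\end{proof}

\section{The structure of an invariant rule}\label{structure}

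In this section $A$ is as in Proposition~\ref{exchange}. By Lemma~\ref{closed}(1), the vectors annihilated by $U$ form a direct summand of $V$. We discard it, and do the same in $W$. This changes none of the traces considered above.

Let $\A\subseteq\End V$ be the span of all products of a positive even number of elements of $U$. Then
\begin{equation}\label{even}
1\in\A,\ \text{and the trace form is non-degenerate on $\A$.}
\end{equation}
To see this, consider the matrices $\left(\begin{smallmatrix}0&u\\u&0\end{smallmatrix}\right)$ for $u\in U$. They are simultaneously conjugate to $u\oplus(-u)$, so they act completely reducibly on $V\oplus V$ and have no common null vector. The span of their products is thus a semisimple algebra containing $1$, and its trace form is non-degenerate. This algebra is the orthogonal sum of its block diagonal part, which is a copy of $\A$, and its off-diagonal part. This proves \eqref{even}.

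Let $\pr:\End V\to U$ be the orthogonal projection for the trace form. For $w\in\End V$ define $r_w\in\End U$ by $r_w(u)=\pr(uw)$. We write $x^*$ for the adjoint of $x\in\End U$, so that $r_w^*(u)=\pr(wu)$. Finally, put
\[F=\{f\in\End V: fU\subseteq U,\ Uf\subseteq U\}.\]
This is an algebra over which $U$ is a bimodule, and $F\subseteq\A$ since $1\in\A$ and $F\A\subseteq\A$. Both actions of $F$ on $U$ are faithful, again because $1\in\A$. We write $r(F)$ and $r(\A)$ for the sets of operators $r_w$ with $w$ in $F$ and in $\A$. The objects $\A'$, $F'$ and $r'$ are defined in the same way from $U'$.

\begin{lemm}\label{slide}
Let $x\in\End U$ satisfy $\Tr\bigl((xu)vw\bigr)=\Tr\bigl(u(x^*v)w\bigr)$ for all $u,v\in U$ and $w\in\A$. Then $x\in r(F)$.
\end{lemm}

\begin{proof}
By \eqref{even} we have $(xu)v=u(x^*v)$ for all $u,v\in U$. Write $1=\sum v_jt_j$ with $v_j\in U$ and each $t_j$ a product of an odd number of elements of $U$. Put $f=\sum(x^*v_j)t_j$. Then
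\[uf=\sum(xu)v_jt_j=xu\]
for all $u\in U$. It follows that $u(fv-x^*v)=0$ for all $u,v\in U$, and hence that $fv=x^*v$. Thus $f\in F$ and $x=r_f$.
\end{proof}

\begin{prop}\label{equal}
We have $r(\A)=r(F)$, $r'(\A')=r'(F')$ and $\lambda\, r(F)\lambda^{-1}=r'(F')$.
\end{prop}

\begin{proof}
Let $2\le k<d$, and take the cycles $g=(1,2,\ldots,k)$ and $g'=(2,k+1,\ldots,d)$, so that $gg'g^{-1}=(1,k+1,\ldots,d)$. In the identity $S(g')R(g)=R(g)S(gg'g^{-1})$, insert $u_j$ in the $j$th factor and pair the result with $v_j$ by $\langle\ ,\ \rangle$, for each $j>k$. Since $R(g)$ does not involve these factors, we obtain
\[x_2R(g)=R(g)x_1\quad\text{on }U^{\otimes k}.\]
Here $x_i$ denotes the action on the $i$th factor of the operator $x$ given by
\[\langle xu,v\rangle=\Tr\bigl(\lambda(v)\lambda(u)w'\bigr),\qquad w'=\lambda(v_{k+1})\lambda(u_{k+1})\cdots\lambda(v_d)\lambda(u_d).\]
In other words $x=\lambda^{-1}r'_{w'}\lambda$. Written out, the identity on $U^{\otimes k}$ says that
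\[\Tr\bigl(v_1u_1(x^*v_2)u_2\cdots v_ku_k\bigr)=\Tr\bigl(v_1(xu_1)v_2u_2\cdots v_ku_k\bigr).\]
As $k$ varies, the products $u_2v_3\cdots u_kv_1$ span $\A$, so Lemma~\ref{slide} gives $x\in r(F)$. The products $w'$ span $\A'$, so $\lambda^{-1}r'(\A')\lambda\subseteq r(F)$.

Next take $g'=(1,2,\ldots,k)$ and $g=(1,k+1,\ldots,d)$, so that $g'^{-1}gg'=(2,k+1,\ldots,d)$. We treat the identity $S(g')R(g)=R(g'^{-1}gg')S(g')$ in the same way, with the roles of the two forms exchanged. It gives $S(g')y_1=y_2S(g')$ for every $y\in r(\A)$. By Lemma~\ref{slide} for $U'$, we obtain $\lambda\,r(\A)\lambda^{-1}\subseteq r'(F')$. Altogether
\[r(F)\subseteq r(\A)\subseteq\lambda^{-1}r'(F')\lambda\subseteq\lambda^{-1}r'(\A')\lambda\subseteq r(F).\qedhere\]
\end{proof}

\begin{prop}\label{morita}
The algebra $F$ is semisimple and $U$ is an invertible $F$-bimodule. The centraliser of $r(F)$ in $\End U$ consists of the left multiplications by $F$. The same holds for $F'$ and $U'$.
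\end{prop}

\begin{proof}
Suppose that $y\in\End U$ commutes with $r(F)=r(\A)$. Then for $u,v\in U$ and $w\in\A$ we have
\[\Tr\bigl(v(yu)w\bigr)=(r_wyu,v)=(r_wu,y^*v)=\Tr\bigl((y^*v)uw\bigr).\]
By Lemma~\ref{slide}, $y^*=r_f$ for some $f\in F$, so $y$ is left multiplication by $f$. This proves the assertion about the centraliser. Taking adjoints, we see that the centraliser of the left multiplications is $r(F)$.

By Proposition~\ref{equal}, for each $w\in\A$ there is a unique $\varepsilon(w)\in F$ with $\pr(uw)=u\,\varepsilon(w)$ for all $u\in U$. The projection $\pr$ is a map of $F$-bimodules, because $U^\perp$ is a sub-bimodule of $\End V$. Hence $\varepsilon$ is also a map of $F$-bimodules, and $\varepsilon(1)=1$. Write $1=\sum v_jt_j$ as in Lemma~\ref{slide}. The maps $v\mapsto\varepsilon(vt_j)$ are homomorphisms $U\to F$ of left $F$-modules, and the sum of their images contains $1$. So $U$ is a generator as a left $F$-module, and similarly as a right $F$-module.

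A generator is finitely generated and projective over its endomorphism ring. Thus $U$ is a progenerator on each side, with endomorphism ring $F$ acting from the other side. By Morita's theorem \cite[\S18]{Lam} it is an invertible bimodule. In particular $IU=UI$, where $I$ is the radical of $F$. Then $I\A=\A I$ is a nilpotent ideal of $\A$, so it is zero by \eqref{even}. Hence $I=0$.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (2), and choose a number field $K$ over which the components of $\E$ and all their vertices and face-centres are defined. Each $\gamma\in\Gal(\Qb/K)$ gives a bijection between the coverings $\D\to\E$ and the coverings $\D^\gamma\to\E$. It preserves the ramification indices above each vertex and face of $\E$, so (1) holds.

Now assume (1). By Section~\ref{prelim} we may suppose that $A$ has closed orbit, so that Section~\ref{structure} applies. Write
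\[F=\bigoplus_{e\in E}\Mat(n_e\times n_e),\qquad V=\bigoplus_{e\in E}\C^{n_e}\otimes V_e.\]
An invertible bimodule over $F$ is a sum of simple bimodules $U_e$, one for each $e\in E$, on which the factor $e$ acts from the left and the factor $e\tau_0$ acts from the right, for some permutation $\tau_0$ of $E$. Inside $\End V$ we therefore have
\[U=\bigoplus U_e,\qquad U_e=\Mat(n_e\times n_{e\tau_0})\otimes w_e,\qquad w_e\in\operatorname{Hom}(V_{e\tau_0},V_e).\]
The trace form can pair $U_e$ non-trivially with $U_{e'}$ only if $e'=e\tau_0$ and $e=e'\tau_0$. Since it is non-degenerate, $\tau_0^2=1$ and $\Tr(w_ew_{e\tau_0})\ne0$.

By Propositions~\ref{equal} and~\ref{morita}, $\lambda$ carries the right multiplications on $U$ to those on $U'$, and likewise the left multiplications. So it carries simple sub-bimodules to simple sub-bimodules. We can thus index the simple factors of $F'$ by $E$ in such a way that
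\[U'_e:=\lambda(U_{e\tau_0})=\Mat(n'_e\times n'_{e\tau_1})\otimes w'_e,\]
where $\tau_1$ is another permutation of $E$ with $\tau_1^2=1$. Comparing the left and right multiplications on this summand gives $n'_e=n_{e\tau_0}$ and $n'_{e\tau_1}=n_e$. By the Skolem--Noether theorem and Schur's lemma, there are invertible matrices $P_e,Q_e$ with
\[\lambda(X\otimes w_{e\tau_0})=P_eXQ_e\otimes w'_e.\]
Now $A=\sum u\otimes\lambda(u^\vee)$, where $u$ and $u^\vee$ run over any pair of dual bases of $U$. The basis dual to the elements $E_{ij}\otimes w_e$ consists of the elements $E_{ji}\otimes w_{e\tau_0}/\Tr(w_ew_{e\tau_0})$. Absorbing this scalar into $P_e$, we obtain
\[A=\sum_{e\in E}\ \sum_{i,j}\,(E_{ij}\otimes w_e)\otimes(P_eE_{ji}Q_e\otimes w'_e).\]

Let $\E$ be the union of paths and circuits with edge set $E$ and permutations $\tau_0,\tau_1$. We evaluate \eqref{Z} with this expression for $A$, so that each edge $t$ of $\D$ receives a colour $(\varphi(t),i_t,j_t)$. The weight of a colouring vanishes unless $\varphi(t\sigma_0)=\varphi(t)\tau_0$ and $\varphi(t\sigma_1)=\varphi(t)\tau_1$ for all $t$, that is, unless $\varphi$ is a covering.

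Fix a covering $\varphi$. For a white or black vertex $z$ of $\E$, let $M_z$ be the product of the $w_e$ or of the $w'_e$ around $z$. The second tensor factors then contribute $\Tr(M_{\varphi(v)}^{\deg v/\deg\varphi(v)})$ at each vertex $v$ of $\D$. At the white vertices, the first tensor factors impose the conditions $j_t=i_{t\sigma_0}$. At the black vertices they contribute
\[\prod_t\bigl(Q_{\varphi(t)}P_{\varphi(t)\tau_1}\bigr)_{i_t,\ j_{t\sigma_1}}
=\prod_t\bigl(Q_{\varphi(t)}P_{\varphi(t)\tau_1}\bigr)_{i_t,\ i_{t\sigma_1\sigma_0}}.\]
Summing over the $i_t$ gives one trace for each cycle of $\sigma_1\sigma_0$, that is, for each face $v$ of $\D$. This trace is $\Tr(M_{\varphi(v)}^{\deg v/\deg\varphi(v)})$, where for a face $z$ of $\E$ we let $M_z$ be the product of the matrices $Q_eP_{e\tau_1}$ along the corresponding cycle of $\tau_1\tau_0$. This proves \eqref{standard}.
\end{proof}

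\begin{proof}[Proof of Corollary~\ref{coprime}]
If $\D$ covers a path or circuit whose faces have degree $m$, then $m$ divides all the face degrees of $\D$. So in case (1) only the path with one edge and the circuit with two edges contribute to \eqref{standard}. There is one covering of the former. The coverings of the latter correspond to the Z-orientations of $\D$ (compare \cite[Theorem 1]{GGHJ}), with the two colour classes lying above its two faces. In case (2), a covering from $\D$ onto a dessin with more than one edge is an isomorphism, and $\D$ is neither a path nor a circuit. So only the path with one edge contributes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{subdivide}]
Let $n=2j+1$ with $j\ge r$. If $\D$ has Belyi function $\beta$ then $\D^{(n)}$ has Belyi function $\beta_n(2\beta-1)$, so subdivision commutes with the Galois action. Summing over the colours along each subdivided edge gives $Z_A(\D^{(n)})=Z_B(\D)$, where
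\[B=\sum_{c,c'}\bigl((G_1G_0)^j\bigr)_{cc'}\,a_c\otimes b_{c'}.\]
Since $j\ge r$, the matrix $(G_1G_0)^j$ has rank $\nu(A)$, so $\operatorname{rank}B\le\nu(A)$. The value of $Z_B$ on the circuit with $2m$ edges is $\Tr(G_0G_1)^{mn}$, so $\nu(B)=\nu(A)$. By \eqref{nu}, $B$ is non-degenerate, and Theorem~\ref{main} applies to it.
\end{proof}

The method also gives explicit criteria for particular rules. The graphs which appear in the next one are exactly the polynomial-time cases in the dichotomy of Dyer and Greenhill \cite{DG} for counting homomorphisms.

\begin{coro}\label{DGcor}
Let $H$ be a finite graph, possibly with loops but without isolated vertices. The number of homomorphisms $\D^*\to H$ is a Galois invariant if and only if each component of $H$ is a complete bipartite graph or a complete graph with a loop at every vertex.
\end{coro}

\begin{proof}
This number is $Z_A(\D)$ for $A=\sum E_{ij}\otimes E_{ji}$, summed over the ordered pairs of adjacent vertices of $H$. Since $A$ is Hermitian, it is orthogonal to every commutator $[X,A]$ for the Hilbert--Schmidt inner product. Its orbit is therefore closed by the Kempf--Ness criterion \cite{PV}. The space $U$ is spanned by the $E_{ij}$ with $i$ adjacent to $j$.

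Suppose that $Z_A$ is invariant, and let $i,j,k,l$ be a walk in $H$. Then $E_{jl}=E_{jk}E_{kl}\in\A$, so by Proposition~\ref{equal} there is $f\in F$ with $E_{kj}f=\pr(E_{kj}E_{jl})=E_{kl}$. Hence $E_{il}=E_{ij}f\in U$, and $i$ is adjacent to $l$. By induction the ends of every walk of odd length are adjacent, so the components of $H$ are as stated.

Conversely, the number of homomorphisms to such a component depends only on the number of faces, or on Z-orientability and the sizes of the two colour classes. These are Galois invariant, since the circuit with two edges is defined over $\Q$.
\end{proof}

\begin{rema}\label{sharp}
Let $\E$ be any dessin, and take $W_0,W_1$ in Example~\ref{rules}(c) to be its two permutation matrices. Then $Z_A(\D)$ is the number of coverings $\D\to\E$, which is invariant over a field of definition of $\E$. This function distinguishes $\E$ from every other dessin with the same passport, so the conclusion of Theorem~\ref{main} fails for some degenerate rules. We do not know whether every invariant partition function has the form \eqref{standard} when $\E$ is allowed to be an arbitrary finite union of dessins. For degenerate rules we have proved only Corollary~\ref{subdivide}.
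\end{rema}

\section{Proof of Theorem~\ref{universal}}

In this last section we construct coverings of a path with prescribed dual graphs, and use Lemma~\ref{conj} to show that they are conjugate. Choose an even number $d$ which is at least twice the number of edges of each $G_i$, and put
\[\pi_0=(1,2)(3,4)\cdots(d-1,d).\]
We consider marked coverings $f$ with monodromy sequence $(\pi_0,t_1,\ldots,t_m,\pi_0)$, where the $t_j$ are transpositions which generate $S_d$ and have product $1$. Such an $f$ is connected and unbranched over $\infty$, so the faces of $\D(f)$ are numbered by the sheets.

Start in sheet $i$ and cross the real axis to the left of $-1$, which keeps us in the face $i$. Then return to the upper half-plane across an edge of the path which has exactly $j$ marked points to its left. We arrive in the sheet $i\pi_0t_1\cdots t_j$. Hence the adjacent pairs of $\D(f)^*$ are
\begin{equation}\label{adj}
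\{i,\ i\pi_0t_1\cdots t_j\},\qquad 1\le i\le d,\quad 0\le j\le m.
\end{equation}

\begin{lemm}\label{blowup}
Let $G$ be a connected non-bipartite graph with at most $d/2$ edges. For every sufficiently large even $m$ the transpositions $t_j$ can be chosen so that $\D(f)^*$ is homomorphically equivalent to $G$.
\end{lemm}

\begin{proof}
Choose a map $c$ from $\{1,\ldots,d\}$ onto the vertices of $G$ which sends the cycles of $\pi_0$ onto the edges of $G$. Let $Y\le S_d$ be the group of permutations preserving $c$, and let $\Omega=Y\pi_0Y$. There is a $\pi\in\Omega$ with $i\pi=j$ if and only if $c(i)$ and $c(j)$ are adjacent.

Join $\pi,\pi'\in\Omega$ if $\pi^{-1}\pi'$ is a transposition, and label this edge with that transposition. Since $Y$ is generated by transpositions, the resulting graph on $\Omega$ is connected. Its labels include all the transpositions in $Y$, and all those in $\pi_0^{-1}Y\pi_0$. The former connect the points within each fibre of $c$. The latter connect the fibres above any two vertices with a common neighbour. Any two vertices of $G$ are joined by a walk of even length, so the labels generate a transitive group, which must be $S_d$.

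Take a closed walk in $\Omega$ which starts at $\pi_0$ and uses every edge, and let $t_1,\ldots,t_m$ be its labels. Their product is $1$, so $m$ is even. We can increase $m$ by $2$ by traversing an edge back and forth. The products $\pi_0t_1\cdots t_j$ run over $\Omega$, so by \eqref{adj} the faces $i$ and $j$ are adjacent if and only if $c(i)$ and $c(j)$ are. Thus $c$ is a homomorphism $\D(f)^*\to G$, and any section of $c$ is a homomorphism in the opposite direction.
\end{proof}

\begin{lemm}\label{clebsch}
Any two of these marked coverings, with the same marked points, are braid equivalent.
\end{lemm}

\begin{proof}
By the theorem of Clebsch and Hurwitz \cite{Hur}, the moves \eqref{half} act transitively on the sequences of $m$ transpositions which generate $S_d$ and have product $1$. This is often stated only up to simultaneous conjugation, but for a sequence with product $1$, conjugation by any of its terms is achieved by these moves.

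It remains to return each labelled point to its original place. One of the sequences is
\[(1,2),\ldots,(1,2),(2,3),(2,3),\ldots,(d-1,d),(d-1,d).\]
Any two neighbouring terms of it are either equal or do not commute, so the sequence is fixed by three successive half turns of the corresponding points. This braid exchanges those two points. Hence the stabiliser of the sequence induces every permutation of the marked points, and the pure braids already act transitively.
\end{proof}

Now apply Lemma~\ref{blowup} to $G_1,\ldots,G_p$, with a common value of $m$. Choose a position $(k,N)$ satisfying condition (1) of Lemma~\ref{conj} for $K=\Q$. This is possible since that condition excludes only finitely many hyperplanes from the cone $0<k_1<\cdots<k_m<N$. Place the $p$ coverings at this position. They are braid equivalent by Lemma~\ref{clebsch}, so their dessins are Galois conjugate by Lemma~\ref{conj} with $a=1$.

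Finally, dual graphs are connected, and $\D^*$ is bipartite if and only if $\D$ is Z-orientable, in which case it is homomorphically equivalent to a single edge. So a Galois invariant which depends only on the homomorphic equivalence class of $\D^*$ takes one value on all Z-orientable dessins and, by what we have just shown, one value on all the others. This completes the proof of Theorem~\ref{universal}.

\begin{rema}
Let $H$ be a finite loopless graph with at least one edge. If $H$ is bipartite, the faces of a dessin are $H$-colourable if and only if it is Z-orientable. If not, Theorem~\ref{universal}, applied to an odd cycle in $H$ and to a complete graph with more vertices than $H$, shows that $H$-colourability of the faces is not a Galois invariant.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Belyi} G. V. Belyi, On Galois extensions of a maximal cyclotomic field, {\em Math. USSR Izv.} 14 (1980), 247--256.

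\bibitem{DR} J. Draisma and G. Regts, Tensor invariants for certain subgroups of the orthogonal group, {\em J. Algebraic Combin.} 38 (2013), 393--405.

\bibitem{DZ} R. Dvornicich and U. Zannier, Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps), {\em Duke Math. J.} 139 (2007), 527--554.

\bibitem{DG} M. Dyer and C. Greenhill, The complexity of counting graph homomorphisms, {\em Random Structures Algorithms} 17 (2000), 260--289.

\bibitem{Ell} J. S. Ellenberg, Galois invariants of dessins d'enfants, {\em Proc. Sympos. Pure Math.} 70 (2002), 27--42.

\bibitem{FV} M. D. Fried and H. V\"olklein, The inverse Galois problem and rational points on moduli spaces, {\em Math. Ann.} 290 (1991), 771--800.

\bibitem{GiGo} E. Girondo and G. Gonz\'alez-Diez, {\em Introduction to compact Riemann surfaces and dessins d'enfants}, Cambridge University Press, 2012.

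\bibitem{GGHJ} E. Girondo, G. Gonz\'alez-Diez, R. A. Hidalgo and G. A. Jones, Zapponi-orientable dessins d'enfants, {\em Rev. Mat. Iberoam.} 36 (2020), 549--570.

\bibitem{Gro} A. Grothendieck, Esquisse d'un programme, in {\em Geometric Galois Actions 1}, Cambridge University Press, 1997, 5--48.

\bibitem{HJ} P. de la Harpe and V. F. R. Jones, Graph invariants related to statistical mechanical models: examples and problems, {\em J. Combin. Theory Ser. B} 57 (1993), 207--227.

\bibitem{HN} P. Hell and J. Ne\v set\v ril, On the complexity of $H$-coloring, {\em J. Combin. Theory Ser. B} 48 (1990), 92--110.

\bibitem{Hur} A. Hurwitz, \"Uber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten, {\em Math. Ann.} 39 (1891), 1--60.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, {\em Math. Proc. Cambridge Philos. Soc.} 108 (1990), 35--53.

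\bibitem{JW} G. A. Jones and J. Wolfart, {\em Dessins d'enfants on Riemann surfaces}, Springer, 2016.

\bibitem{Lam} T. Y. Lam, {\em Lectures on modules and rings}, Springer, 1999.

\bibitem{KR} R. de Mello Koch and S. Ramgoolam, From matrix models and quantum fields to Hurwitz space and the absolute Galois group, arXiv:1002.1634.

\bibitem{PV} V. L. Popov and E. B. Vinberg, Invariant theory, in {\em Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{Singh} V. Singh, Separating Galois orbits of dessins d'enfants, arXiv:2612.40229.

\bibitem{Wood} M. M. Wood, Belyi-extending maps and the Galois action on dessins d'enfants, {\em Publ. Res. Inst. Math. Sci.} 42 (2006), 721--737.

\bibitem{Zan} U. Zannier, Hilbert irreducibility above algebraic groups, {\em Duke Math. J.} 153 (2010), 397--425.

\bibitem{Zap0} L. Zapponi, {\em Dessins d'enfants et action galoisienne}, thesis, Universit\'e de Franche-Comt\'e, 1998.

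\bibitem{Zap} L. Zapponi, Fleurs, arbres et cellules: un invariant galoisien pour une famille d'arbres, {\em Compositio Math.} 122 (2000), 113--133.

\end{thebibliography}

\end{document}
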